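\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb{R}}
\def\Rn{{\mathbb{R}^n}}
\def\Sp{{\mathbb{S}^{n-1}}}
\def\va{\varphi}
\def\la{\lambda}
\def\jp#1{\langle #1\rangle}

\title[Global $L^p$ continuity: a short proof]
{A short proof of the global $L^p$ continuity of Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35S30; Secondary 42B20, 42B30}
\keywords{Fourier integral operators, global $L^p(\Rn)$ boundedness}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coriasco and Ruzhansky on the
boundedness of Fourier integral operators on $L^p(\Rn)$, $1<p<\infty$.
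An integration by parts involving the Euler vector field replaces the second
dyadic decomposition, and atoms of all sizes are treated together. We use
neither the local theorem of Seeger, Sogge and Stein, nor any global $L^2$
theorem or calculus for Fourier integral operators. The proof also lowers the
spatial decay required of the amplitude from $n|1/p-1/2|$ to
$(n-1)|1/p-1/2|$. Two examples show how the hypotheses on the phase have to be
understood.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the boundedness on $L^p(\Rn)$ of the operators
\begin{equation}\label{eq:T}
 (T_bu)(x)=\int_\Rn\int_\Rn e^{i[x\cdot\xi-\va(y,\xi)]}\,
 b(x,y,\xi)\,u(y)\,dy\,d\xi,
\end{equation}
where the phase $\va$ is real, non-degenerate and homogeneous of order one in
$\xi$, and the amplitude $b$ need not have compact support in $x$ or $y$.
Throughout we write
\[
 s_p=(n-1)\left|\frac1p-\frac12\right|.
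\]

The local theory is classical. Amplitudes of order zero give operators that
are locally bounded on $L^2$, by Eskin \cite{Es70} and H\"ormander
\cite{Ho71}, and Seeger, Sogge and Stein \cite{SSS91} proved that the order
$-s_p$ suffices on $L^p$. Their proof cuts each dyadic frequency shell into
thin sectors, on which the phase is almost linear. This second dyadic
decomposition also underlies the invariant Hardy spaces of Smith \cite{Sm98}
and of Hassell, Portal and Rozendaal \cite{HPR20}.

In the global theory the size of $\partial_\xi^2\va$ matters. When it is
bounded in $y$, the $L^2$ estimate is due to Asada and Fujiwara \cite{AF78}.
Ruzhansky and Sugimoto \cite{RS06} allowed linear growth, provided that the
derivatives of $b$ decay in one of the space variables. Coriasco and Ruzhansky
\cite{CR} obtained the $L^p$ estimate in all these situations. Their argument
combines the two $L^2$ theorems, a global calculus, a second dyadic
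decomposition depending on $y$, and a separate analysis of large atoms. Later,
Ruzhansky and Sugimoto \cite{RS19} found a way to deduce global estimates from
\cite{SSS91} and \cite{AF78}. As they point out, it does not apply when
$\partial^2_\xi\va$ grows.

Our purpose is to prove the theorem of \cite{CR} directly. The main point is
that the sectors are unnecessary. The Euler field $\xi\cdot\nabla_\xi$
reproduces a homogeneous phase, so one can integrate by parts on a whole dyadic
shell without freezing a direction or linearising the phase
(Lemma \ref{lem:osc}). This one lemma gives both the $L^2$ estimate on a shell
and the kernel estimates. The latter are symmetric in $x$ and $y$, so they
cover $p<2$ and $p>2$ at once. Only textbook results are quoted.

Several ingredients are borrowed. The scheme of atoms, exceptional sets and
interpolation is that of \cite{SSS91}, and the plates in Lemma \ref{lem:E}
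have the dimensions found in \cite{CR}. The function $\rho$ in
\eqref{eq:rho} is a rescaled form of the parabolic distance of
\cite{Sm98,HPR20}. The different roles of radial and transversal derivatives
are already exploited in \cite{SSS91,HPR20}. The cut-off and the Fourier series
in Section \ref{sec:main} follow the proof of \cite[Theorem 3.1]{RS06}, and
Hadamard's theorem is used as in \cite{CNR10}.

As in \cite{CR}, we put $\jp{x}=(1+|x|^2)^{1/2}$, and write $f\prec g$ or
$g\succ f$ for $|f|\le C|g|$, and $f\sim g$ when $f\prec g\prec f$. Constants
may depend on the orders of the derivatives involved. The norm of $L^p(\Rn)$
and the operator norm on it are both denoted by $\|\cdot\|_p$.

\section{Main results}

\begin{thm}\label{thm:main}
Let $1<p<\infty$. Let $\va\in C^\infty(\Rn\times(\Rn\setminus0))$ be real and
positively homogeneous of order one in $\xi$. Let $b\in C^\infty(\R^{3n})$
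satisfy $\xi\ne0$ on $\supp b$ and, for all $\alpha,\beta,\gamma$,
\begin{equation}\label{eq:b}
 \partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma b\prec
 \jp{x}^{m_1}\jp{y}^{m_2}\jp{\xi}^{\mu-|\gamma|}.
\end{equation}
Let $\Omega\subset\Rn\times\Sp$ contain $(y,\xi/|\xi|)$ for every
$(x,y,\xi)\in\supp b$, and suppose that on $\Omega$
\begin{equation}\label{eq:phi}
 \det\partial_y\partial_\xi\va\succ1,\qquad
 \jp{\nabla_\xi\va}\sim\jp{y},\qquad
 \partial_y^\alpha\partial_\xi^\beta\va\prec1\quad(|\alpha|,|\beta|\ge1).
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[(I)] $\Omega=\Rn\times\Sp$, and $\partial_\xi^\beta\va\prec1$ on
$\Omega$ for $|\beta|\ge2$;
\item[(II)] $\Omega=\Rn\times\Sigma$ for some $\Sigma\subset\Sp$, and
\eqref{eq:b} holds with the further factor $\jp{x}^{-|\alpha|}$ on the right;
\item[(III)] $\partial_y^\alpha\partial_\xi^\beta\va\prec\jp{y}^{1-|\alpha|}$
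on $\Omega$ for all $\alpha$ and $|\beta|\ge1$, and \eqref{eq:b} holds with
the further factor $\jp{y}^{-|\beta|}$ on the right.
\end{itemize}
If $\mu\le-s_p$ and $m=m_1+m_2\le-s_p$, then $T_b$ extends from
$C_0^\infty(\Rn)$ to a bounded operator on $L^p(\Rn)$. In case {\rm(I)} the
condition on $m$ can be relaxed to $m\le0$.
\end{thm}

We compare this with \cite[Theorem 2.1]{CR}. That theorem requires
$m\le-n|1/p-1/2|$, as well as some bounds on $\partial_y^\alpha\va$ which we do
not need. The examples of \cite{CNR10}, for which the order $-n|1/p-1/2|$ is
necessary, do not contradict the improvement, since their phases are not
homogeneous on the support of the amplitude.

In \cite{CR} the phase estimates of (II) and (III) are said to hold
``on $\supp b$''. We have made this precise in two respects. First, the
estimates are imposed at $|\xi|=1$, so that elsewhere they carry the factor
$|\xi|^{1-|\beta|}$ dictated by homogeneity. Second, in (II) they are imposed
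for all $y$. The proof in \cite{CR} uses both properties: the first in its
Lemma 3.4, and the second through the $L^2$ estimate
\cite[Theorem 3.1]{RS06}. We show in Section \ref{sec:ex} that the statement
becomes false if either is dropped.

All three cases will be deduced from one estimate for amplitudes independent
of $x$, in which the size of $\partial_\xi^2\va$ is a parameter.

\begin{thm}\label{thm:R}
Let $1<p<\infty$ and $R\ge1$. Let $B\subset\Rn$ be open and convex, and let
$\Gamma$ be either $\Rn\setminus0$ or a convex cone in it. Let $\va$ be
smooth, real and homogeneous as above, and suppose that for $y,y'\in B$ and
$\xi\in\Gamma$
\begin{gather}
 \partial_y^\alpha\partial_\xi^\beta\va\prec|\xi|^{1-|\beta|}
 \qquad(|\alpha|=1,2,\ |\beta|\ge0),\label{eq:P1}\\
 \partial_\xi^\beta\va\prec R\,|\xi|^{1-|\beta|}\qquad(|\beta|\ge2),
 \label{eq:P2}\\
 \nabla_\xi\va(y,\xi)-\nabla_\xi\va(y',\xi)\succ|y-y'|.\label{eq:P3}
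\end{gather}
Let $a\in C^\infty(\Rn\times(\Rn\setminus0))$ be supported in $B\times\Gamma$,
vanish for large $|\xi|$, and satisfy
\begin{equation}\label{eq:a}
 \partial_y^\alpha\partial_\xi^\beta a(y,\xi)\prec
 \min(|\xi|,|\xi|^{-s_p})\,|\xi|^{-|\beta|}\qquad(|\alpha|\le1,\ |\beta|\ge0).
\end{equation}
Then $\|T_a\|_p\le CR^{s_p}$, where $C$ depends only on $n$, $p$ and finitely
many of the constants in \eqref{eq:P1}--\eqref{eq:a}.
\end{thm}

\section{Proof of Theorem \ref{thm:R}}

We start with the integration by parts.

\begin{lemma}\label{lem:osc}
Let $\la,R>0$ and $\la R\ge1$. Let $c\in C_0^\infty(\Rn)$ be supported in
$\la/2\le|\xi|\le2\la$, with $\partial^\beta c\prec\la^{-|\beta|}$ for all
$\beta$. Let $\Psi\in C^\infty(\Rn\setminus0)$ be real and positively
homogeneous of order one, with $\partial^\beta\Psi\prec R\la^{1-|\beta|}$ on
$\supp c$ for $|\beta|\ge2$. Then, for every $N$,
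\[
 \int e^{i\Psi}c\,d\xi\prec\int_{\supp c}
 \Big(1+|\Psi|+\frac{\la}{R}\,|\nabla\Psi|^2\Big)^{-N}d\xi .
\]
\end{lemma}

\begin{proof}
Put $h=(\la/R)^{1/2}\le\la$, $V_0=\xi\cdot\nabla$, and $V_k=h\partial_{\xi_k}$
for $1\le k\le n$. By Euler's identity,
\[
 v:=(V_0\Psi,\dots,V_n\Psi)=(\Psi,h\nabla\Psi).
\]
Let $V$ be any product of these fields. Then $Vc\prec1$, because $h\le\la$.
Since $V_0$ multiplies a homogeneous function by its degree, each component of
$Vv$ is a constant multiple of some $h^{|\beta|}\partial^\beta\Psi$. For
$|\beta|\le1$ this is a component of $v$, and for $|\beta|\ge2$ it is
$\prec(h/\la)^{|\beta|-2}\le1$. Hence $Vv\prec\jp{v}$ on $\supp c$. The operator
\[
 L=\jp{v}^{-2}\Big(1-i\sum_{k=0}^nv_kV_k\Big)
\]
satisfies $Le^{i\Psi}=e^{i\Psi}$, and by the chain rule each of its
coefficients $\ell$ satisfies $V\ell\prec\jp{v}^{-1}$. As ${}^tV_0=-V_0-n$ and
${}^tV_k=-V_k$ for $k\ge1$, we get $({}^tL)^{2N}c\prec\jp{v}^{-2N}$. Finally,
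$\jp{v}^2\succ1+|\Psi|+h^2|\nabla\Psi|^2$.
\end{proof}

From now on $\la$ runs over the powers of $2$, and $\kappa=(n-1)/2$. A dyadic
partition of unity in $|\xi|$ gives
\begin{equation}\label{eq:dyadic}
 T_a=\sum_{\la<1}\la\,T_\la+\sum_{\la\ge1}\la^{-s_p}\,T_\la ,
\end{equation}
where the second sum is finite. The amplitude $a_\la$ of $T_\la$ is supported
in the part of $B\times\Gamma$ where $\la/2\le|\xi|\le2\la$, and
$\partial_y^\alpha\partial_\xi^\beta a_\la\prec\la^{-|\beta|}$ for
$|\alpha|\le1$. By \eqref{eq:P3}, the map $y\mapsto\nabla_\xi\va(y,\xi)$ is
injective on $B$ and its Jacobian matrix has a bounded inverse. Since
$\va=\xi\cdot\nabla_\xi\va$, it follows that $\nabla_y\va\succ|\xi|$.

\begin{lemma}\label{lem:L2}
We have $\|T_\la\|_2\prec1$ for all $\la$, and
$\|\sum_{\la\ge1}c_\la T_\la\|_2\prec\sup|c_\la|$ for all complex numbers
$c_\la$.
\end{lemma}

\begin{proof}
We have $T_\la^*u=A_\la\widehat u$, where
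$A_\la g(y)=\int e^{i\va(y,\xi)}\,\overline{a_\la(y,\xi)}\,g(\xi)\,d\xi$. The
kernel of $A_\la A_\la^*$ is an integral as in Lemma \ref{lem:osc}, with
$\Psi=\va(y,\cdot)-\va(y',\cdot)$ and, by \eqref{eq:P1}, with $|y-y'|$ in place
of $R$. By \eqref{eq:P3} it is $\prec\la^n(1+\la|y-y'|)^{-n-1}$, a bound which
is trivial when $\la|y-y'|<1$. Schur's test gives $\|A_\la\|_2\prec1$.

This argument uses only $\xi$-derivatives of the amplitude. For $\la\ge1$ it
therefore also gives $\|\nabla A_\la g\|_2\prec\la\|g\|_2$. Moreover, with
$q=-i\,\overline{a_\la}\,|\nabla_y\va|^{-2}\nabla_y\va$ we have
\[
 e^{i\va}\,\overline{a_\la}=\dv_y(e^{i\va}q)-e^{i\va}\dv_yq,
\]
and the argument applies to the amplitudes $\la q$ and $\la\dv_yq$. Thus
$A_\la g=\dv G_1-G_0$ with $\|G_0\|_2+\|G_1\|_2\prec\la^{-1}\|g\|_2$. Let
$g_\la$ be the restriction of $g$ to $\la/2\le|\xi|\le2\la$, so that
$A_\la g=A_\la g_\la$. One integration by parts yields
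\[
 (A_\la g,A_{\la'}g)_{L^2}\prec\frac{\la'}{\la}\,\|g_\la\|_2\|g_{\la'}\|_2,
 \qquad\la\ge\la'\ge1 .
\]
Summing, we obtain
$\|\sum_{\la\ge1}\overline{c_\la}A_\la g\|_2^2\prec\sup|c_\la|^2\,\|g\|_2^2$.
\end{proof}

For $x\in\Rn$, $y\in B$ and $\omega\in\Gamma\cap\Sp$, put
\begin{equation}\label{eq:rho}
 w=x-\nabla_\xi\va(y,\omega),\qquad
 \rho=|\omega\cdot w|+\frac{|w|^2}{R},\qquad d(x,y)=\inf_\omega\rho .
\end{equation}
For fixed $\omega$ we may use $w$ as the variable of integration in place of
either $x$ or $y$, at the cost of a bounded factor.

\begin{lemma}\label{lem:K}
Let $K_\la$ be the kernel of $T_\la$. For $\la\ge1$, the integrals of
\[
 (1+\la d(x,y))\,|K_\la(x,y)|+\la^{-1}|\nabla_{x,y}K_\la(x,y)|
\]
in $x$ for fixed $y\in B$, and in $y\in B$ for fixed $x$, are
$\prec(\la R)^\kappa$. For $\la<1$, the same integrals of $|K_\la|$ are
$\prec R^\kappa$.
\end{lemma}

\begin{proof}
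For $\Psi=x\cdot\xi-\va(y,\xi)$ and $\omega=\xi/|\xi|$ we have $\nabla\Psi=w$
and $\Psi=|\xi|\,\omega\cdot w$. If $\la\ge1$, Lemma \ref{lem:osc} applies both
to $K_\la$ and to $\la^{-1}\nabla_{x,y}K_\la$. Since $d\le\rho$, the displayed
function is
\[
 \prec\la^n\int_{\Gamma\cap\Sp}(1+\la\rho)^{-n-1}\,d\omega .
\]
Splitting $w$ into its components along and orthogonal to $\omega$, we find
\[
 \la^n\int_\Rn(1+\la\rho)^{-n-1}\,dw\prec
 \la^{n}\cdot\la^{-1}(R/\la)^{\kappa}=(\la R)^\kappa .
\]
For $\la<1$ we estimate $K_\la$ in the same way, with $R/\la$ in place of $R$.
\end{proof}

\begin{lemma}\label{lem:E}
If $Q$ is a ball of radius $r>0$, the sets
\begin{align*}
 E&=\{x\in\Rn:\ d(x,y)<r\text{ for some }y\in Q\cap B\},\\
 E'&=\{y\in B:\ d(x,y)<r\text{ for some }x\in Q\}
\end{align*}
have measure $\prec r(R+r)^{n-1}$.
\end{lemma}

\begin{proof}
Replacing $R$ by $R+r$ preserves \eqref{eq:P2} and enlarges the sets, so we may
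assume that $t=(r/R)^{1/2}\le1$. Take a maximal $t$-separated set
$\{\omega_\nu\}$ in $\Gamma\cap\Sp$; it has $O(t^{1-n})$ points. Suppose that
$\rho<r$ at $(x,y,\omega)$. With $\Psi$ as in the last proof, we then have
$|\Psi(\omega)|<r=Rt^2$ and $|\nabla\Psi(\omega)|<Rt$. Choose $\nu$ with
$|\omega-\omega_\nu|\le t$. By Taylor's formula and \eqref{eq:P2}, the vector
$w_\nu=x-\nabla_\xi\va(y,\omega_\nu)$ lies in the plate
\[
 \omega_\nu\cdot w_\nu=\Psi(\omega_\nu)\prec r,\qquad
 w_\nu=\nabla\Psi(\omega_\nu)\prec Rt .
\]
For $E$, move $y$ to a fixed point of $Q\cap B$; for $E'$, move $x$ to the
centre of $Q$. By \eqref{eq:P1} this changes $w_\nu$ by $O(r)$, so both bounds
persist. Each $\nu$ therefore contributes a set of measure $\prec r(Rt)^{n-1}$,
and the total is $\prec rR^{n-1}$.
\end{proof}

\noindent\textit{Conclusion of the proof of Theorem \ref{thm:R}.}
For $\la<1$, Lemmas \ref{lem:L2} and \ref{lem:K} and the Riesz--Thorin theorem
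give $\|T_\la\|_p\prec R^{s_p}$. This settles the first sum in
\eqref{eq:dyadic}. The second sum equals $R^{s_p}S_{|2/p-1|}$, where
\[
 S_z=\sum_{\la\ge1}(\la R)^{-\kappa z}\,T_\la,\qquad0\le\re z\le1 .
\]
By Lemma \ref{lem:L2}, $\|S_z\|_2\prec1$. We use the interpolation theorem of
Fefferman and Stein \cite[Section 5]{FS72}: if a family $S_z$, continuous in
this strip and analytic inside it, has norm at most $M$ on $L^2$ for all $z$,
and norm at most $M$ from the Hardy space $H^1$ to $L^1$ for $\re z=1$, then
$\|S_{2/p-1}\|_p\le C_pM$ for $1<p\le2$.

Let $\re z=1$. Being a finite sum, $S_z$ is continuous on $L^1$. By the atomic
decomposition \cite[Chapter III]{St93}, it suffices to prove
$\|S_zf\|_1\prec1$ when $f$ is supported in a ball $Q$, $|f|\le|Q|^{-1}$ and
$\int f=0$. Let $r$ be the radius of $Q$ and $y_0$ its centre. Write
$S_z=S'+S''$, where $S'$ contains the terms with $\la r\le1$. In these terms we
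subtract $K_\la(x,y_0)$ from the kernel. In the others we use that
$d(x,y)\ge r$ for $x\notin E$ and $y\in Q\cap B$. Since $K_\la$ is supported in
$\Rn\times B$, Lemma \ref{lem:K} gives
\[
 \|S'f\|_1\prec\sum_{\la r\le1}\la r\prec1,\qquad
 \|S''f\|_{L^1(\Rn\setminus E)}\prec\sum_{\la r>1}(\la r)^{-1}\prec1 .
\]
In $S''$ we have $\la R\ge\max(1,R/r)\succ(R+r)/r$. Hence, by Lemmas
\ref{lem:L2} and \ref{lem:E},
\[
 \|S''f\|_{L^1(E)}\le|E|^{1/2}\|S''\|_2\|f\|_2
 \prec r^{1/2}(R+r)^\kappa\Big(\frac{r}{R+r}\Big)^\kappa r^{-n/2}=1 .
\]
This proves the theorem for $p\le2$. The same lines apply to the transpose of
$S_z$, with $x$ and $y$ exchanged and $E'$ in place of $E$, and give the case
$p>2$ by duality. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may take $\Omega$ closed. By \eqref{eq:phi} and Euler's identity,
\eqref{eq:P1} holds and $\nabla_y\va\succ|\xi|$ whenever
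$(y,\xi/|\xi|)\in\Omega$. In particular, for $u\in C_0^\infty$ the $y$-integral
in \eqref{eq:T} decays rapidly in $\xi$. By Fatou's lemma we may thus assume
that $b$ vanishes for large $|\xi|$; our bounds will not depend on this
truncation. All derivatives of $b$ vanish at $\xi=0$, so for $|\xi|\le1$ the
estimates on $b$ improve by any power of $|\xi|$. This absorbs the negative
powers of $|\xi|$ that appear below.

Put $\sigma(y)=1$ in case (I), and $\sigma(y)=\jp{y}$ otherwise. Then
\begin{equation}\label{eq:sigma}
 \partial_\xi^\beta\va\prec\sigma(y)\quad\text{on }\Omega,\qquad|\beta|\ge2 .
\end{equation}
In case (II) this follows by integrating \eqref{eq:phi} from $y=0$. Recall also
Hadamard's theorem \cite[Theorem 6.2.4]{KP02}: a smooth map $\Rn\to\Rn$ whose
Jacobian matrix has a uniformly bounded inverse is a diffeomorphism. Its
inverse is then Lipschitz. Hence \eqref{eq:P3} holds for all $y,y'\in\Rn$
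whenever $\Rn\times\{\xi/|\xi|\}\subset\Omega$.

\medskip\noindent\textit{Step 1: a cut-off.}
Let $w=x-\nabla_\xi\va(y,\xi)$ and $b_0=\chi(w/\sigma(y))\,b$. Here
$\chi\in C_0^\infty$ equals $1$ near $0$, and its support is so small that
$\jp{x}\sim\jp{\nabla_\xi\va}\sim\jp{y}$ on $\supp b_0$. By \eqref{eq:sigma}
and the hypotheses on $\va$, the amplitude $b_0$ satisfies the same estimates
as $b$ in each of the three cases.

On $\supp(b-b_0)$ we have $w\succ\sigma(y)\ge1$, so each integration by parts
with $|w|^{-2}w\cdot\nabla_\xi$ gains a factor $(|w||\xi|)^{-1}$. Also
$\jp{x}^{m_1}\jp{y}^{m_2}\prec\jp{w}^{|m_1|}$ there, by Peetre's inequality and
$m\le0$. The kernel of $T_{b-b_0}$ is therefore
\[
 \prec\int_{\{\xi:\ (x,y,\xi)\in\supp(b-b_0)\}}
 \jp{w}^{-n-1}\jp{\xi}^{-n-1}\,d\xi .
\]
Its integral in $x$ is bounded. So is its integral in $y$: in case (I) we
substitute $w$ for $y$, and otherwise we use $w\succ\jp{y}$. By Schur's test,
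$T_{b-b_0}$ is bounded on $L^p$.

\medskip\noindent\textit{Step 2: localisation.}
Take a smooth partition of unity $\sum\psi_\nu(x)=1$. In case (I) it consists
of the integer translates of one function in $C_0^\infty$, and we put
$R_\nu=1$. Otherwise it is dyadic, with $\jp{x}\sim R_\nu=2^\nu$ on
$\supp\psi_\nu$. Let $Y_\nu$ be the projection of $\supp(\psi_\nu b_0)$ to the
$y$-space. These sets have bounded overlap. In cases (II) and (III) this is
because $\jp{y}\sim2^\nu$ on $Y_\nu$. In case (I) it is because $w\prec1$ on
$\supp b_0$, while $\nabla_\xi\va(y,\cdot)$ has bounded oscillation on each
component of $\Sp$. Since
\[
 \|T_{b_0}u\|_p^p\prec\sum_\nu\|T_{\psi_\nu b_0}(1_{Y_\nu}u)\|_p^p,
\]
it suffices to prove $\|T_a\|_p\prec1$ for $a=\psi_\nu b_0$, uniformly in
$\nu$. With $R=R_\nu$ we have
\begin{equation}\label{eq:block}
 \partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a\prec
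 R^{-s_p}\jp{\xi}^{-s_p-|\gamma|}\cdot
 \begin{cases}
 R^{-|\alpha|}&\text{in cases (I), (II)},\\
 R^{-|\beta|}&\text{in case (III)}.
 \end{cases}
\end{equation}

\medskip\noindent\textit{Step 3: separation of variables.}
Suppose first that $\Omega=\Rn\times\Sp$. Then \eqref{eq:P1}--\eqref{eq:P3}
hold with $\Gamma=\Rn\setminus0$, and with $B=\Rn$ in case (I) and
$B=\{|y|<CR\}$ otherwise, where $C$ is large.

In cases (I) and (II), the $x$-support of $a$ lies inside a cube of side
$D\sim R$. On this cube we expand
$a=\sum_{l\in\mathbb Z^n}e^{2\pi il\cdot x/D}a_l(y,\xi)$. By \eqref{eq:block},
the amplitudes $R^{s_p}\jp{l}^{n+1}a_l$ satisfy \eqref{eq:a} uniformly. So
Theorem \ref{thm:R} gives $\|T_a\|_p\le\sum_l\|T_{a_l}\|_p\prec1$.

In case (III), put $\tau(\xi)=R^{-s_p}|\xi|\jp{\xi}^{-1-s_p}$. On a cube of
side $D\sim R$ containing $B$ we expand
$a/\tau=\sum_le^{2\pi il\cdot y/D}c_l(x,\xi)$. By \eqref{eq:block}, the symbols
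$\jp{l}^{n+1}c_l$ form a bounded subset of $S^0_{1,0}$. The corresponding
pseudo-differential operators are therefore uniformly bounded on $L^p$
\cite[Chapter VI]{St93}. Let $\eta(y,\xi)$ be a cut-off which equals $1$ on
$\supp a$, is supported in $B\times\Gamma$, vanishes for large $|\xi|$, and
satisfies $\partial_y^\alpha\partial_\xi^\beta\eta\prec|\xi|^{-|\beta|}$. Then
\[
 T_au=\sum_l\operatorname{Op}(c_l)\,T_{\tau\eta}\big(e^{2\pi il\cdot y/D}u\big),
\]
and $\|T_{\tau\eta}\|_p\prec1$ by Theorem \ref{thm:R}. This completes the proof
when the phase estimates hold everywhere.

\medskip\noindent\textit{Step 4: general $\Omega$.}
In case (III), let $U\subset\Rn\times\Sp$ be the interior of
\[
 \{(y/R,\omega):\ (y,\omega)\in\Omega,\ C^{-1}R\le\jp{y}\le CR\}.
\]
Take a Whitney partition of unity $\sum\eta_j=1$ on $U$
\cite[Chapter VI]{St70}, and cut-offs $\widetilde\eta_j$ equal to $1$ on
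$\supp\eta_j$. Thus $\widetilde\eta_j$ is supported in the product of a ball
and a spherical cap, both of radius $\delta_j\le\delta$, where $\delta$ is a
small constant. This product lies in $U$, within distance $O(\delta_j)$ of the
boundary. The derivatives of order $k$ of $\eta_j$ and $\widetilde\eta_j$ are
$O(\delta_j^{-k})$, and $\sum\delta_j^{2n-1}\prec1$ by bounded overlap.

In the variables $(y,\xi)$ the product is a set $B_j\times\Gamma_j$ on which
\eqref{eq:P1} and \eqref{eq:P2} hold. So does \eqref{eq:P3}, because the matrix
$\partial_y\partial_\xi\va(\cdot,\xi)$ has a bounded inverse and varies by
$O(\delta)$ on $B_j$. For fixed $x$ and $|\xi|$, every derivative of $a$,
viewed as a function of $(y/R,\xi/|\xi|)$, vanishes to infinite order outside
$U$. By Taylor's formula, $\eta_ja$ satisfies \eqref{eq:block} with constants
$O(\delta_j^k)$ for every $k$. Now apply Step 3 to $\eta_ja$ on
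$B_j\times\Gamma_j$, taking for $\eta$ the product of $\widetilde\eta_j$ and a
radial cut-off. This choice costs only a fixed power of $\delta_j^{-1}$. Hence
$\|T_{\eta_ja}\|_p\prec\delta_j^{2n-1}$, and we can sum over $j$.

In case (II) we do the same in the variable $\omega$ alone, with $U$ the
interior of $\Sigma$ and $B$ as in Step 3; here \eqref{eq:P3} comes from
Hadamard's theorem. If $n=1$, no partition is needed in this case, and $\Gamma$
is the cone over $\Sigma$. \qed

\section{Two examples}\label{sec:ex}

The examples below are not used in the proofs. They justify the reading of the
hypotheses of \cite{CR} adopted in Theorem \ref{thm:main}. In both,
$\eta\in C_0^\infty(\Rn)$ is supported in $|y|<1$ and equals $1$ for
$|y|\le1/2$.

\begin{ex}
\textit{In case {\rm(II)}, it is not enough to impose the phase estimates for
those $y$ that occur in $\supp b$.}
Let $y_{kj}=(4^k+3j)e_1$ for $k\ge1$ and $0\le j<2^k$. Choose a smooth map $g$
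with $g(y)=y-3je_1$ for $|y-y_{kj}|\le1$. Let $\theta(\xi)$ be smooth, equal to
$0$ near the origin and to $1$ for large $|\xi|$. Put
\[
 \va=g(y)\cdot\xi,\qquad b=\theta(\xi)\sum_{k,j}\eta(y-y_{kj}).
\]
All the estimates of \cite[Theorem 2.1 (II)]{CR} hold on $\supp b$ and on the
cone over it, with $m=\mu=0$. Take $0\ne v\in C_0^\infty$ supported in
$|y|<1/2$, and let $u_k=\sum_jv(\cdot-y_{kj})$. Then
$\|u_k\|_2=2^{k/2}\|v\|_2$, whereas
$T_bu_k=(2\pi)^n2^k\,(\operatorname{Op}(\theta)v)(\cdot-4^ke_1)$. So $T_b$ is
unbounded on $L^2$.
\end{ex}

\begin{ex}
\textit{It is not enough to impose the phase estimates at the points of
$\supp b$ instead of at $|\xi|=1$.}
Let $n=2$ and $p>2$. Take a real $0\ne\chi\in C_0^\infty$ supported in
$|\zeta-e_2|<1/2$. For large $\la$ put
\[
 \psi_\la(\xi)=\frac{\xi_2}{\la}\sin\frac{\la\xi_1}{\xi_2},\qquad
 \widehat{f_\la}=e^{i\la\xi_1/\xi_2}\chi(\xi/\la),\qquad
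 \widehat{g_\la}=e^{-i\psi_\la}\chi(\xi/\la)\widehat{f_\la}.
\]
The function $\psi_\la$ is homogeneous of order one, and all its derivatives
are bounded on $\supp\chi(\cdot/\la)$, uniformly in $\la$. The Hessian of
$\zeta_1/\zeta_2$ is non-singular, so stationary phase gives $f_\la\prec\la$,
and $f_\la(x)\prec(\la|x|)^{-N}$ for $|x|\ge C$. Hence $\|f_\la\|_p\prec\la$.
On the other hand, the mean value in $t$ of $e^{i(t-\zeta_2\sin t)}$ is the
Bessel function $J_1(\zeta_2)$. Expanding in a Fourier series in $t$ and using
the Riemann--Lebesgue lemma, we get, as $\la\to\infty$,
\[
 \la^{-2}g_\la(x/\la)\longrightarrow
 (2\pi)^{-2}\int e^{ix\cdot\zeta}J_1(\zeta_2)\chi(\zeta)^2\,d\zeta\not\equiv0 .
\]
By Fatou's lemma, $\|g_\la\|_p\succ\la^{2-2/p}=\la^{1+2s_p}$.

Now let $y_k=2\cdot4^ke_1$. Choose a smooth homogeneous phase equal to
$y\cdot\xi+\psi_{\la_k}(\xi)$ when $|y-y_k|\le4^k$ and $\xi$ lies in the cone
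over $\supp\chi$. For any $m$, put
\[
 b=\sum_{k\ge1}4^{km}\la_k^{-s_p}\,\eta(4^{-k}(y-y_k))\,\chi(\xi/\la_k).
\]
The estimates of \cite[Theorem 2.1 (II), (III)]{CR} hold at the points of
$\supp b$, with $\mu=-s_p$. Cutting $f_\la$ off smoothly outside $|x|\le C$
changes $g_\la$ by $O(\la^{-N})$ in $L^p$. Testing $T_b$ on the translate by
$y_k$ of the truncated $f_{\la_k}$, we find
$\|T_b\|_p\succ4^{km}\la_k^{s_p}$ for large $k$. This is unbounded if $\la_k$
grows fast enough.
\end{ex}

\end{document}
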